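\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypothesis*}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\T}{\mathsf{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dp}{\mathbf{D}^{\operatorname{perf}}}
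\newcommand{\Db}{\mathbf{D}^{b}_{\operatorname{coh}}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Cop}{\operatorname{Coprod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\sHom}{\mathcal{H}om_X}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\id}{\operatorname{id}}

\title{Admissible subcategories without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semiorthogonal decomposition, admissible subcategory, perfect complex, Fourier--Mukai kernel}

\begin{document}

\begin{abstract}
We show that for every separated noetherian scheme, the semiorthogonal decompositions of the category of perfect complexes are in bijection with those of the bounded derived category of coherent sheaves. The same holds for coherent algebras and for separated tame stacks. Earlier results in this direction need either properness (Bondarko, Kuznetsov--Shinder) or an extra adjoint (Manali Rahul). It follows that on a regular separated noetherian scheme, such as a smooth quasiprojective variety, left and right admissibility coincide. The main step concerns the kernel of a projection functor: its support, a priori proper over only one factor, is proper over both.
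\end{abstract}

\maketitle

\section{Introduction}

A noetherian scheme $X$ has several small derived categories attached to it, above all the perfect complexes $\Dp(X)$ and the bounded derived category $\Db(X)$. A semiorthogonal decomposition is usually constructed on whichever of these is the most convenient, and one would like to carry it over to the others.

Two kinds of results are available. Those of \cite{Bon,KS} apply to all decompositions, but require $X$ to be proper over a noetherian ring. The main theorem of \cite{MR} applies to separated noetherian schemes of finite dimension, but to pass from $\Dp(X)$ to $\Db(X)$ it requires a component to be admissible on both sides. The introduction of \cite{MR} suggests that one of these two assumptions has to be made. We show that neither is needed. A more detailed comparison is given at the end of this section.

We begin with the geometric statements, which hold in the following two settings.

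\begin{hypothesis*}
The symbol $\cY$ stands for one of the following.
\begin{enumerate}[label=(\Roman*)]
\item A coherent $\cO_X$-algebra $\cA$ on a separated noetherian scheme $X$. Taking $\cA=\cO_X$ gives the scheme itself.
\item A tame algebraic stack $\cX$, in the sense of \cite{AOV}, which is separated and of finite type over a separated noetherian algebraic space. In this case $X$ denotes its coarse moduli space.
\end{enumerate}
\end{hypothesis*}

Orthogonals are taken in the derived category $\D(\cY)$ of complexes with quasicoherent cohomology, and $\Cop(\sA)$ is the localising subcategory of $\D(\cY)$ generated by $\sA$.

\begin{theoremintro}[Theorem \ref{thm:bijection}]\label{intro:main}
If $\langle \sA,\sB\rangle$ is any semiorthogonal decomposition on $\Dp(\cY)$, then
\[\big\langle \sA^{\perp}\cap\Db(\cY),\ \Cop(\sA)\cap\Db(\cY)\big\rangle\]
is a semiorthogonal decomposition on $\Db(\cY)$. Every semiorthogonal decomposition on $\Db(\cY)$ arises in this way from exactly one on $\Dp(\cY)$.
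\end{theoremintro}

In \cite{MR} it is shown that $\Cop(\sA)\cap\Db(\cY)$ is right admissible when $\sA$ is admissible. Theorem \ref{intro:main} says that left admissibility of $\sA$ is enough, and that all right admissible subcategories are obtained. It also sharpens the other cases of the main theorem of \cite{MR}, as follows.

\begin{theoremintro}\label{intro:table}
Let $\langle\sA,\sB\rangle$ be a semiorthogonal decomposition on $\mathsf S_1$. Then $\langle\Cop(\sA)\cap\mathsf S_2,\Cop(\sB)\cap\mathsf S_2\rangle$ is a semiorthogonal decomposition on $\mathsf S_2$ in the cases below. In the first row the condition is also necessary.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\upshape
\begin{tabular}{||c|c|c|c||}
\hline
\textbf{Condition} & $\mathsf S_1$ & $\mathsf S_2$ & \textbf{Reference}\\
\hline\hline
$\sB$ is admissible & $\Dp(\cY)$ & $\Db(\cY)$ & Corollary \ref{cor:iff}\\ \hline
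-- & $\Db(\cY)$ & $\D^{+}_{\coh}(\cY),\ \D^{-}_{\coh}(\cY),\ \D_{\coh}(\cY)$ & Corollary \ref{cor:amplitude}\\ \hline
$\sB$ is admissible & $\Db(\cA)$ & $\Db(\operatorname{Inj}\cA)$ & Corollary \ref{cor:amplitude}\\ \hline
\end{tabular}
\end{center}
\end{theoremintro}

Here $\Db(\operatorname{Inj}\cA)$ consists of the objects of $\Db(\cA)$ of finite injective dimension. The statements for $\D^+_{\coh}$ and $\Db(\operatorname{Inj}\cA)$ appear in \cite{MR} when $X$ is a finite-dimensional J-2 scheme.

Theorem \ref{intro:main} has content even when the two categories coincide.

\begin{theoremintro}[Corollary \ref{cor:regular}]\label{intro:regular}
Let $X$ be a regular separated noetherian scheme, for example a smooth quasiprojective variety. Then every left or right admissible subcategory of $\Db(X)$ is admissible.
\end{theoremintro}

The first half of Theorem \ref{intro:main} is a case of Theorem \ref{thm:abstract}, which holds for any category that is proper over $X$. The decomposition is not assumed to be linear over $X$. Some geometric input is unavoidable, since the statement fails for a right noetherian hereditary ring (Example \ref{ex:ring}). That input is the following result.

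\begin{theoremintro}[Theorem \ref{thm:relation}]\label{intro:relation}
Let $X$ be a separated noetherian algebraic space, and let $Z\subseteq X\times X$ be a reduced closed subspace which contains the diagonal set-theoretically. Suppose that both projections $Z\to X$ have geometrically connected fibres. If one of them is proper, then so is the other.
\end{theoremintro}

The strategy is as follows. A projection functor has a kernel on $X\times X$. If the functor preserves perfect complexes, then the support of the kernel is proper over one factor. For the adjoint functor to preserve coherence, we need properness over the other factor. Semiorthogonality forces the union of the support with the diagonal to have connected fibres in both directions, so Theorem \ref{intro:relation} provides it.

We finish by discussing related work. The bijection of Theorem \ref{intro:main} is due to Kuznetsov and Shinder for projective schemes over a perfect field \cite[Corollary 6.5]{KS}. Bondarko proved it for schemes proper over a noetherian ring \cite[Theorem 3.2.7]{Bon}, assuming for surjectivity that $X$ is regular of finite dimension or that its integral closed subschemes have regular alterations. Theorem \ref{intro:regular} is classical for smooth proper varieties \cite{BK,BV}. All of these rest on representability theorems that use properness, whereas \cite{MR} uses metrics on triangulated categories.

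Several of our tools have precedents. Kernels of projection functors were constructed by Kuznetsov \cite{Kuz}. Proposition \ref{prop:criterion} is a version of a theorem of Ben-Zvi, Nadler and Preygel \cite[\S3]{BNP}. We prove it in the appendix because we need it without their assumptions of finite presentation and characteristic zero. The connectedness argument is in the spirit of the study of projections of skyscraper sheaves in \cite{KO,Pir}. Iterating a relation with proper connected fibres is familiar from the quotient constructions of Campana and Koll\'ar \cite[IV.4]{Kol}.

Separatedness is used in an essential way, and we do not know whether it can be dropped. In particular, we say nothing new about the non-separated schemes and stacks also treated in \cite{MR}.

\section{Background and notation}

The shift is written $\Sigma$, gradings are cohomological, and all functors between derived categories are derived. We regard derived categories as stable $\infty$-categories. The compact objects of $\T$ are denoted by $\T^c$.

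\subsection*{Semiorthogonal decompositions}
A semiorthogonal decomposition $\langle\sA,\sB\rangle$ is a pair of strictly full triangulated subcategories with $\Hom(\sB,\sA)=0$, such that each object $M$ lies in a triangle $B\to M\to A\to\Sigma B$ with $A\in\sA$ and $B\in\sB$. The endofunctors $M\mapsto A$ and $M\mapsto B$ are its \emph{projections}. The subcategories which occur as $\sA$ (resp.\ $\sB$) are exactly the left (resp.\ right) admissible ones. A subcategory is \emph{admissible} if it is both left and right admissible.

\begin{lemma}[{\cite[Theorem 3.1.1]{Bon}, \cite[Theorem 3.4]{MR}}]\label{lem:big}
Let $\T$ be compactly generated, and let $\langle\sA,\sB\rangle$ be a semiorthogonal decomposition on $\T^c$. Then $\langle\Cop(\sA),\Cop(\sB)\rangle$ and $\langle\sA^\perp,\sB^\perp\rangle$ are semiorthogonal decompositions on $\T$, and $\sB^\perp=\Cop(\sA)$.
\end{lemma}

All of these components are closed under coproducts. Let $L$ and $R$ be the projections onto $\Cop(\sA)$ for the first and the second decomposition respectively. Then $L$ is left adjoint to $R$, and $L$ preserves compact objects.

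\subsection*{Algebraic spaces}
Let $X$ be a separated noetherian algebraic space. We use the following facts from the chapter \emph{Derived Categories of Spaces} of \cite{Stacks}. For (X2) see the section \emph{Detecting Boundedness}, and for (X3) see Tag 08HP. For schemes they go back to \cite{BV,LN}.
\begin{enumerate}[label=(X\arabic*)]
\item $\D(X)$ has a single compact generator, and $\D(X)^c=\Dp(X)$.
\item An object $M\in\D(X)$ is bounded above (resp.\ below) if and only if $\RHom(E,M)$ is so for every perfect $E$.
\item Let $M\in\Db(X)$ be supported on a closed subset $W$, and let $n\in\ZZ$. Then there are a perfect complex $E$ supported on $W$ and a map $E\to M$ with cone in $\D(X)^{\le n}$.
\end{enumerate}

Products are taken over $\ZZ$, with projections $p_1,p_2$. In the notation $\D(X\times Y)$ we mean the derived product. Points, closed subspaces and cohomology sheaves always live on the ordinary product. Note that $X\times X$ need not be noetherian.

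\begin{lemma}\label{lem:bar}
There is an affine morphism $f\colon X\to\overline X$ to an algebraic space proper over $\ZZ$. Moreover, let $W\to X\times X$ be a morphism whose composite with $p_2$ is proper. Then its image is closed, and with the reduced structure it is proper over $X$ via $p_2$, with fibres of dimension at most $\dim\overline X$.
\end{lemma}
\begin{proof}
By noetherian approximation and Nagata compactification \cite[Theorems 1.2.2 and 1.2.1]{CLO}, $X$ is affine over an open subspace of a proper algebraic space over $\ZZ$. Blowing up the boundary makes the open immersion affine.

For the second claim we may assume that $W$ is reduced. The maps from $W$ to $X\times X$ and to $\overline X\times X$ are proper, as both targets are separated over $X$. So the image is closed. It is the relative spectrum, over the noetherian space $\overline X\times X$, of a subalgebra of the coherent direct image of $\cO_W$. It is therefore finite over $\overline X\times X$.
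\end{proof}

\subsection*{Kernels}
By \cite[Theorem 1.2]{BFN}, we have $\D(X\times X)\simeq\D(X)\otimes_{\D(\ZZ)}\D(X)$, and $K\mapsto p_{2*}(K\otimes p_1^*(-))$ identifies this category with the $\ZZ$-linear colimit-preserving endofunctors of $\D(X)$. We call $K$ the \emph{kernel} of the corresponding functor.

\begin{definition}
An object $K\in\D(X\times X)$ is \emph{$p_i$-proper} if it is bounded and its cohomology sheaves are coherent sheaves on a closed subspace of $X\times X$ on which $p_i$ is proper.
\end{definition}

\begin{proposition}\label{prop:criterion}
If $p_{2*}(K\otimes p_1^*E)\in\Db(X)$ for all $E\in\Dp(X)$, then $K$ is $p_2$-proper. The same holds with $p_1$ and $p_2$ exchanged.
\end{proposition}

The proof is in Appendix \ref{app}.

Let $\T$ be a presentable stable $\infty$-category which is a module over $\D(X)$. For $P\in\T^c$, let $\sHom(P,-)\colon\T\to\D(X)$ be the right adjoint of $-\otimes P$. Perfect complexes are dualisable and generate $\D(X)$. Hence $\T^c$ is stable under tensoring with them, and $\sHom(P,-)$ is $\D(X)$-linear and preserves colimits.

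\begin{definition}
We say that $\T$ is \emph{proper over $X$} if it has a compact generator $G$ with $\sHom(G,G)\in\Db(X)$. In that case we set
\[\T_{\coh}=\{M\in\T:\sHom(P,M)\in\Db(X)\text{ for all }P\in\T^c\}.\]
It is enough to test with $P=G$, and $\T^c\subseteq\T_{\coh}$.
\end{definition}

Let $\operatorname{End}(\T)$ be the category of $\ZZ$-linear colimit-preserving endofunctors of such a $\T$. It contains the projections of any semiorthogonal decomposition whose components are closed under coproducts. It is a module over $\D(X\times X)$, with
\[(p_1^*N\otimes p_2^*N')\otimes F=N'\otimes F(N\otimes-).\]
For $F\in\operatorname{End}(\T)$, $P\in\T^c$ and $M\in\T$, define the kernel $K_F(P,M)\in\D(X\times X)$ by
\begin{equation}\label{eq:p2}
p_{2*}\big(K_F(P,M)\otimes p_1^*N\big)=\sHom\big(P,F(N\otimes M)\big),\qquad N\in\D(X).
\end{equation}
It is exact in each variable, preserves coproducts in $M$, and is $\D(X\times X)$-linear in $F$. If $K_F(G,G)=0$, then $F(G)=0$, and so $F=0$.

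If $F$ has a left adjoint $L$ which preserves compact objects, then for perfect $E$ we also have
\begin{equation}\label{eq:p1}
p_{1*}\big(K_F(P,M)\otimes p_2^*E\big)\cong\sHom\big(L(E^\vee\otimes P),M\big).
\end{equation}
Indeed, applying $\RG(X,N\otimes-)$ to either side gives $\RHom(E^\vee\otimes P,F(N\otimes M))$, naturally in $N\in\Dp(X)$, and the Yoneda lemma applies.

\section{Main results}

Throughout this section $X$ is a separated noetherian algebraic space.

\subsection*{Relations with connected fibres}
We state the geometric result first, and prove it after two lemmas.

\begin{theorem}\label{thm:relation}
Let $Z\subseteq X\times X$ be a reduced closed subspace which contains the diagonal set-theoretically. Suppose that the fibres of $p_1|_Z$ and $p_2|_Z$ over all field-valued points of $X$ are connected. If $p_2|_Z$ is proper, then so is $p_1|_Z$, and conversely.
\end{theorem}

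By symmetry we assume that $p_2|_Z$ is proper. Consider the space of chains $(x_0,\dots,x_m)$ with $(x_{i-1},x_i)\in Z$ for all $i$. It is an iterated fibre product of copies of $Z$, and it is proper over $X$ via $x_m$. Let $Z_m\subseteq X\times X$ be its reduced image under $(x_0,x_m)$. By Lemma \ref{lem:bar}, $Z_m$ is closed, and $p_2\colon Z_m\to X$ is proper with fibres of dimension at most $\dim\overline X$. We have $Z=Z_1\subseteq Z_2\subseteq\cdots$.

For a field $k$ and $x,y\in X(k)$, write $x\preceq y$ if $(x,y)\in Z_m(k)$ for some $m$. Write $x\sim y$ if $x\preceq y$ and $y\preceq x$. The relation $\preceq$ is reflexive and transitive, and it is stable under specialisation of the pair $(x,y)$. It is unaffected by extending $k$, and we extend fields without changing notation.

For $y\in X(k)$, let $(Z_m)_y\subseteq X_k=X\times\Spec k$ be the fibre of $p_2\colon Z_m\to X$. Define subsets of $|X_k|$ by
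\[\Omega(y)=\{x:x\preceq y\}=\bigcup_m|(Z_m)_y|,\qquad [y]=\{x:x\sim y\}.\]
An irreducible closed subset of $X_k$ contained in $\Omega(y)$ lies in some $(Z_m)_y$, because its generic point does. Put
\begin{align*}
e(y)&=\max\{\dim T: T\subseteq X_k\text{ irreducible and closed},\ T\subseteq\Omega(y),\ T\cap[y]\neq\emptyset\}\\
&=\max\{\dim_t (Z_m)_y: m\ge1,\ t\in[y]\cap(Z_m)_y\}.
\end{align*}
This is an integer between $0$ and $\dim\overline X$. The first formula shows that $e(y)=e(y')$ if $y\sim y'$. The second shows that $e(y)$ is unchanged by field extension, so it depends only on the image of $y$ in $|X|$.

\begin{lemma}\label{lem:e}
Let $V$ be a valuation ring, and let $v\in X(V)$ have generic point $v_\eta$ and special point $v_s$.
\begin{enumerate}
\item We have $e(v_\eta)\le e(v_s)$.
\item Suppose that $V$ is an algebra over an algebraically closed field $k$, and that $y\in X(k)$ satisfies $v_s\sim y$, $v_\eta\preceq y$ and $v_\eta\not\sim y$. Then $e(v_\eta)<e(y)$.
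\end{enumerate}
\end{lemma}
\begin{proof}
Let $k'$ be the fraction field of $V$. We are free to replace $V$ by a valuation ring which dominates it. So we may assume that there is an irreducible closed subset $T\subseteq(Z_m)_{v_\eta}$ of dimension $e(v_\eta)$ which contains a $k'$-rational point $t_\eta\sim v_\eta$. By the valuative criterion for $p_2\colon Z_m\to X$, the point $t_\eta$ extends to $t\in X(V)$ with $(t,v)\in Z_m(V)$. Specialising gives $t_s\sim v_s$. By upper semicontinuity of fibre dimension,
\[e(v_s)\ge\dim_{t_s}(Z_m)_{v_s}\ge\dim_{t_\eta}(Z_m)_{v_\eta}\ge\dim T.\]
This proves (1).

For (2), let $T^+\subseteq X_k$ be the closure of the image of $T\subseteq X_{k'}$. Since $v_\eta\preceq y$, the generic point of $T^+$ lies in $\Omega(y)$, and so $T^+\subseteq\Omega(y)$. The morphism $t\colon\Spec V\to X_k$ lands in $T^+$, and $t_s\sim v_s\sim y$. Thus $T^+$ meets $[y]$, which gives $\dim T^+\le e(y)$.

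As $k$ is algebraically closed, $T^+_{k'}$ is irreducible. It contains $T$, and it contains a point equivalent to $y$. But $T$ contains no such point, for otherwise $y\preceq v_\eta$. Hence $T\subsetneq T^+_{k'}$, and $e(v_\eta)=\dim T<\dim T^+\le e(y)$.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $Y$ be a connected noetherian algebraic space, and let $S\subsetneq|Y|$ be non-empty and stable under specialisation. Then there are a valuation ring $V$ and a map $\Spec V\to Y$ which sends the closed point into $S$ and the generic point outside $S$.
\end{lemma}
\begin{proof}
Every specialisation in $|Y|$ is realised by a valuation ring. So if the claim fails, then $S$ is also stable under generisation. Each of the finitely many irreducible components of $Y$ is then contained in $S$ or disjoint from it. This contradicts connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relation}]
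Call a point $(x,y)$ of $Z$ \emph{bad} if $x\not\sim y$. This depends only on its image in $|Z|$. The points which are not bad include the diagonal and are stable under specialisation. We claim that there are no bad points. Otherwise choose a bad point $(x,y)$, over an algebraically closed field, with $e(y)$ minimal.

The fibre of $p_2|_Z$ over $y$ is connected and noetherian. Apply Lemma \ref{lem:arc} to its subset of points which are not bad. We get $v\in X(V)$ such that $(v_\eta,y)$ is bad and $v_s\sim y$. By Lemma \ref{lem:e}(2), $e(v_\eta)<e(y)$.

Next choose an \'etale map $U\to X$ from an affine scheme, and a point $u\in U$ with the same image in $|X|$ as $v_\eta$. Let $x'\in X(\kappa(u))$ be the resulting point. The fibre of $p_1|_Z$ over $x'$ is a fibre of $Z\times_{p_1,X}U\to U$ over a point of the scheme $U$. It is noetherian, because $Z$ is. It is connected, and it contains a bad point, namely any point above the image of $(v_\eta,y)$ in $|Z|$. Lemma \ref{lem:arc} gives $w\in X(V')$ such that $(x',w_\eta)$ is bad and $w_s\sim x'$. By Lemma \ref{lem:e}(1),
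\[e(w_\eta)\le e(w_s)=e(x')=e(v_\eta)<e(y).\]
This contradicts minimality, and proves the claim.

So the transpose of $Z$ is contained in $\bigcup_m Z_m$. It is reduced and has finitely many generic points, so it is a closed subspace of one $Z_m$. It is therefore proper via $p_2$, which says that $p_1|_Z$ is proper.
\end{proof}

\subsection*{Supports of projection functors}

\begin{theorem}\label{thm:support}
Let $\T$ be proper over $X$ with compact generator $G$. Let $\langle\sU,\sV\rangle$ be a semiorthogonal decomposition on $\T$ whose components are closed under coproducts, and let $R$ be the projection onto $\sV$. Suppose that $K_R(G,G)$ is $p_i$-proper for some $i\in\{1,2\}$.
\begin{enumerate}
\item There is a closed subspace $Z\subseteq X\times X$, proper over both factors, outside which $K_R(P,M)$ vanishes for all $P\in\T^c$ and $M\in\T$.
\item If $K_R(P,M)$ is $p_i$-proper, then both $p_{1*}K_R(P,M)$ and $p_{2*}K_R(P,M)$ lie in $\Db(X)$.
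\end{enumerate}
\end{theorem}
\begin{proof}
Let $R'$ be the projection onto $\sU$, and write $K=K_R(G,G)$ and $K'=K_{R'}(G,G)$. The triangle $R\to\id\to R'$ gives a triangle
\[K\to\Delta_*\sHom(G,G)\to K'\to\Sigma K.\]
Let $Z=\Supp K\cup\Delta(X)$, with the reduced structure. It is closed since $X$ is separated, and $p_i|_Z$ is proper by Lemma \ref{lem:bar}. Both $K$ and $K'$ vanish outside $Z$. As $G$ generates $\T^c$ as a thick subcategory and $\T$ as a localising subcategory, every $K_R(P,M)$ vanishes outside $Z$. By Theorem \ref{thm:relation}, (1) follows once we show that the fibres of both projections of $Z$ are connected.

Let $x\in X(k)$. Let $h\colon Y\to X\times X$ be the base change of $x$ along $p_j$, where $j\in\{1,2\}$. The preimage of the diagonal in $Y$ is a single point. Suppose that $h^{-1}(Z)$ is the disjoint union of closed subsets $Z'$ and $Z''$, with that point in $Z'$. We must show that $Z''$ is empty.

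As $Y$ is quasicompact, it is the union of two quasicompact opens $U'$ and $U''$ with $U'\cap Z''=\emptyset$ and $U''\cap Z'=\emptyset$. For a quasicompact open $U\subseteq Y$, let $h_U$ be the restriction of $h$, and put $Q_U=h_{U*}\cO_U\in\D(X\times X)$. By the projection formula, the functor $Q_U\otimes F$ has kernel
\[K_{Q_U\otimes F}(G,G)=h_{U*}h_U^*K_F(G,G).\]
The morphism $h_U$ is quasi-affine, so $h_{U*}$ is conservative. Hence
\begin{equation}\label{eq:vanish}
Q_U\otimes F=0\iff h_U^*K_F(G,G)=0.
\end{equation}

In particular $Q_{U'\cap U''}$ annihilates $R$ and $R'$, and $Q_{U''}$ annihilates $\id$. Put $F=Q_{U''}\otimes R$, so that $\Sigma F\cong Q_{U''}\otimes R'$. The Mayer--Vietoris triangle
\[Q_Y\to Q_{U'}\oplus Q_{U''}\to Q_{U'\cap U''}\to\Sigma Q_Y\]
shows that $F$ is a summand of $Q_Y\otimes R$, and that $\Sigma F$ is a summand of $Q_Y\otimes R'$. By base change, $Q_Y=p_j^*x_*k$. There are two cases.
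\begin{itemize}
\item If $j=1$, then $F$ is a summand of $R(x_*k\otimes-)$ and $\Sigma F$ is a summand of $R'(x_*k\otimes-)$. So $F$ takes values in $\sV\cap\sU=0$.
\item If $j=2$, then $F$ is a summand of $x_*k\otimes R(-)$ and $\Sigma F$ is a summand of $x_*k\otimes R'(-)$. So $F$ vanishes on both $\sU$ and $\sV$.
\end{itemize}
In either case $F=0$, and so $h_{U''}^*K=0$ by \eqref{eq:vanish}. But $K$ is bounded with cohomology sheaves of finite type, so by Nakayama's lemma its derived fibre at any point of $\Supp K$ is non-zero. Since $Z''\subseteq U''\cap h^{-1}(\Supp K)$, we conclude that $Z''=\emptyset$. This proves (1).

In (2), the cohomology sheaves of $K_R(P,M)$ are coherent sheaves on a noetherian closed subspace of $X\times X$, and they are supported in $Z$. They are therefore finite extensions of coherent sheaves on $Z$. Both projections of $Z$ are proper, so (2) follows.
\end{proof}

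We now obtain the abstract form of our main result.

\begin{theorem}\label{thm:abstract}
Let $\T$ be proper over $X$, and let $\langle\sA,\sB\rangle$ be any semiorthogonal decomposition on $\T^c$. Then $\langle\sA^\perp\cap\T_{\coh},\Cop(\sA)\cap\T_{\coh}\rangle$ is a semiorthogonal decomposition on $\T_{\coh}$.
\end{theorem}
\begin{proof}
Let $L$ and $R$ be the functors defined after Lemma \ref{lem:big}. It suffices to show that $R$ preserves $\T_{\coh}$. Let $M\in\T_{\coh}$. For perfect $E$ the object $L(E^\vee\otimes G)$ is compact, so \eqref{eq:p1} and Proposition \ref{prop:criterion} show that $K_R(G,M)$ is $p_1$-proper. This holds in particular for $M=G$, so Theorem \ref{thm:support} applies to $\langle\sA^\perp,\sB^\perp\rangle$. Together with \eqref{eq:p2}, it gives $\sHom(G,RM)=p_{2*}K_R(G,M)\in\Db(X)$.
\end{proof}

\section{Examples from algebraic geometry}

In this section $\cY$ is as in (I) or (II), and $\T=\D(\cY)$ carries the standard t-structure. Modules over $\cA$ are right modules, and a complex of them is perfect if it lies locally in the thick subcategory generated by $\cA$. In case (II), $X$ is a separated noetherian algebraic space and $\cX\to X$ is a proper homeomorphism. In both cases $\T$ is a module over $\D(X)$.

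\subsection*{Coherent objects}

\begin{proposition}\label{prop:standard}
The category $\T$ is proper over $X$, with $\T^c=\Dp(\cY)$ and $\T_{\coh}=\Db(\cY)$. Moreover, for a compact generator $G$ there is an integer $c$ with the following property. If one of $M$ and $\RHom(G,M)$ has cohomology only in degrees $[a,b]$, where $-\infty\le a\le b\le\infty$, then the other has cohomology only in degrees $[a-c,b+c]$.
\end{proposition}
\begin{proof}
In case (I), a compact generator of $\D(X)$ tensored with $\cA$ is a perfect generator of $\T$. In case (II) a perfect generator exists by \cite[Theorem A]{HR}. In both cases $\RG$ preserves coproducts, so perfect complexes are compact. Hence $\T^c=\Dp(\cY)$.

We claim that $M$ is bounded above, is bounded below, or has coherent cohomology, if and only if the same is true of $\sHom(P,M)$ for all $P\in\T^c$. In case (I) this is clear, since $\sHom(\cA,M)=M$.

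In case (II), by \cite[Theorem 3.2]{AOV} there is an \'etale cover $U\to X$, with $U$ affine, such that $\cX_U=[V/H]$ for a finite $U$-scheme $V$ and a finite flat linearly reductive group scheme $H$. Let $q\colon V\to\cX_U$ be the quotient map, which is finite and faithfully flat. The vector bundle $\mathcal E=(q_*\cO_V)^\vee$ satisfies $\RHom(\mathcal E,-)=\RG(V,q^*(-))$. So $\mathcal E$ is a compact generator of $\D(\cX_U)$, and $\RHom(\mathcal E,-)$ preserves and detects the three properties. As $\cX_U\to\cX$ is affine, the restriction of $G$ is also a compact generator. The two generators generate the same thick subcategory, and the claim follows.

The claim shows that $\T$ is proper over $X$ with $\T_{\coh}=\Db(\cY)$. Combined with (X2), it shows that $M$ is bounded above (resp.\ below) if and only if $\RHom(G,M)$ is. If no uniform $c$ existed, a direct sum of suitably shifted counterexamples would contradict this.
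\end{proof}

\subsection*{From bounded to perfect complexes}
To invert the construction of Theorem \ref{thm:abstract} we need three lemmas. The first takes the place of a generator of $\Db(\cY)$, which need not exist.

\begin{lemma}\label{lem:rigid}
Let $H\colon\Db(\cY)\to\T$ be a triangulated functor which vanishes on perfect complexes. If $H(M)$ is bounded above for each $M$, then $H=0$.
\end{lemma}
\begin{proof}
For a closed subset $W\subseteq|X|$, let $\mathcal C_W$ be the abelian category of coherent modules on $\cY$ supported on $W$. We show by noetherian induction that $H(\mathcal C_W)=0$. By the inductive hypothesis, $H$ vanishes on the Serre subcategory $\mathcal C'\subseteq\mathcal C_W$ of modules which are zero at the generic points $\eta$ of $W$.

Every object of $\mathcal C_W/\mathcal C'$ has finite length, and there are only finitely many simple objects. In case (I) these are the simple modules over the finite-dimensional algebras $\cA\otimes\kappa(\eta)$. In case (II) they are the simple sheaves on the residual gerbes at the points $\eta$. Such a gerbe has a finite flat cover $q$ by the spectrum of a field, and every simple sheaf embeds in $q_*\cO$.

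Choose $S_1,\dots,S_n\in\mathcal C_W$ representing the simple objects. The functor $H$ inverts morphisms whose kernel and cokernel lie in $\mathcal C'$. So for $M\in\mathcal C_W$, the object $H(M)$ is an iterated extension of the $H(S_i)$. Hence $H(\mathcal C_W)\subseteq\T^{\le t}$ for some integer $t$.

For $M\in\mathcal C_W$ there are a perfect complex $P$ supported on $W$ and a map $P\to M$ whose cone $N$ lies in $\T^{\le-1}$. In case (I), apply (X3) and extend scalars to $\cA$. In case (II) this is \cite[Theorem A]{HLLP}, which gives (X3) for stacks with quasi-finite and separated diagonal. Now $N$ is a finite extension of objects in $\Sigma^i\mathcal C_W$ with $i\ge1$. So $H(M)\cong H(N)$ lies in $\T^{\le t-1}$. Thus $t$ can be lowered indefinitely, and $H(\mathcal C_W)=0$.
\end{proof}

\begin{lemma}\label{lem:extend}
If $\langle\sU,\sV\rangle$ is a semiorthogonal decomposition on $\Db(\cY)$, then $\langle\Cop(\sU),\Cop(\sV)\rangle$ is a semiorthogonal decomposition on $\T$.
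\end{lemma}
\begin{proof}
Let $r\to\id\to r'$ be the triangle of projections onto $\sV$ and $\sU$. Restrict it to $\T^c$, and extend by colimits to a triangle $R\to\id\to R'$ of colimit-preserving endofunctors of $\T=\operatorname{Ind}(\T^c)$. The functors $R$ and $R'$ take values in $\Cop(\sV)$ and $\Cop(\sU)$ respectively. On $\Db(\cY)$ there are natural maps $R\to r$ and $R'\to r'$, which are isomorphisms on perfect complexes.

The closure of $\{\Sigma^iG:i\ge0\}$ under coproducts and extensions is an aisle \cite[Theorem A.1]{AJS}. By Proposition \ref{prop:standard} its right orthogonal lies in $\T^{\ge1-c}$, so this aisle contains $\T^{\le-c}$. Since $R(G)$ and $R'(G)$ are bounded, it follows that $R$ and $R'$ preserve objects which are bounded above. So Lemma \ref{lem:rigid} applies to the cones of $R\to r$ and $R'\to r'$, and both maps are isomorphisms.

Hence $R$ vanishes on $\Cop(\sU)$, and $R\to\id$ is an isomorphism on $\Cop(\sV)$. By naturality, every morphism from $\Cop(\sV)$ to $\Cop(\sU)$ is zero.
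\end{proof}

\begin{lemma}\label{lem:represent}
Let $H\colon\T\to\D(\ZZ)$ be $\ZZ$-linear and preserve colimits. Suppose that
\begin{enumerate}[label=(\alph*)]
\item for each $P\in\T^c$ there is $Q_P\in\Db(X)$ with $H(-\otimes P)\simeq\RG(X,-\otimes Q_P)$ on $\D(X)$;
\item $H(M)$ is bounded for each $M\in\Db(\cY)$.
\end{enumerate}
Then $H\simeq\RHom(P',-)$ for a perfect complex $P'$.
\end{lemma}
\begin{proof}
Let $\cY^\circ$ be $\cA^{\operatorname{op}}$ in case (I) and $\cX$ in case (II). Duality identifies $\Dp(\cY)^{\operatorname{op}}$ with $\Dp(\cY^\circ)$. Passing to ind-objects, we get $H\simeq\RG(-\otimes Q)$ for some $Q\in\D(\cY^\circ)$, where the tensor product is over $\cA$ or $\cO_\cX$. It suffices to show that $Q$ is perfect.

By (a) we have $\sHom(P^\vee,Q)\cong Q_P$, so $Q\in\Db(\cY^\circ)$ by Proposition \ref{prop:standard}. Let $M\in\Db(\cY)$, and apply (b) to $E\otimes M$ for all perfect complexes $E$ on $X$ in case (I), and on $\cX$ in case (II). By (X2) and Proposition \ref{prop:standard}, $M\otimes Q$ is bounded.

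The locus where $Q$ is perfect is open, so it is enough to show that it contains each closed point $x$. In case (I) take $M=\cA_x/\operatorname{rad}\cA_x$. Boundedness of $M\otimes Q$ says that the minimal projective resolution of the completion of $Q_x$ is bounded, so $Q_x$ is perfect. In case (II) take for $M$ the structure sheaf of the residual gerbe at $x$. The preimage of this gerbe in a smooth chart is a regular closed subscheme, and the derived restriction of $Q$ to it is bounded. So the derived fibres of $Q$ at its points are bounded, and $Q$ is perfect there.
\end{proof}

\begin{theorem}\label{thm:bijection}
The assignments
\begin{align*}
\langle\sA,\sB\rangle&\longmapsto\langle\sA^\perp\cap\Db(\cY),\ \sB^\perp\cap\Db(\cY)\rangle,\\
\langle\sU,\sV\rangle&\longmapsto\langle{}^\perp\sU\cap\Dp(\cY),\ {}^\perp\sV\cap\Dp(\cY)\rangle
\end{align*}
are mutually inverse bijections between the semiorthogonal decompositions on $\Dp(\cY)$ and those on $\Db(\cY)$. For corresponding decompositions, $\sV=\Cop(\sA)\cap\Db(\cY)$ and $\sA=\sV\cap\Dp(\cY)$.
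\end{theorem}
\begin{proof}
The first assignment is well defined by Theorem \ref{thm:abstract} and Proposition \ref{prop:standard}. It is injective, since $\sA=\sB^\perp\cap\Dp(\cY)$.

Let $\langle\sU,\sV\rangle$ be a semiorthogonal decomposition on $\Db(\cY)$. Extend it to $\T$ by Lemma \ref{lem:extend}, and let $R$ be the projection onto $\Cop(\sV)$. This functor preserves $\Db(\cY)$. So by \eqref{eq:p2} and Proposition \ref{prop:criterion}, $K_R(P,P_1)$ is $p_2$-proper for all perfect $P$ and $P_1$. By Theorem \ref{thm:support}, $p_{1*}K_R(P,P_1)\in\Db(X)$.

Fix a perfect $P$, and let $H=\RHom(P,R(-))$. For $N\in\D(X)$ we have
\[H(N\otimes P_1)=\RG\big(X,N\otimes p_{1*}K_R(P,P_1)\big),\]
so $H$ satisfies condition (a) of Lemma \ref{lem:represent}. It satisfies (b) because $R$ preserves $\Db(\cY)$. Thus $H\simeq\RHom(P',-)$ with $P'$ perfect.

As $H$ vanishes on $\Cop(\sU)$, we have $P'\in\Cop(\sV)$. On $\Cop(\sV)$ we have $\Hom(P',-)\cong\Hom(P,-)$, and by the Yoneda lemma this isomorphism is induced by a map $P\to P'$. The cone of this map is perfect and left orthogonal to $\Cop(\sV)$. Therefore
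\[\sA=\Cop(\sV)\cap\Dp(\cY)={}^\perp\sU\cap\Dp(\cY),\qquad\sB={}^\perp\sV\cap\Dp(\cY)\]
form a semiorthogonal decomposition on $\Dp(\cY)$. Finally,
\[\Cop(\sV)\subseteq\sB^\perp=\Cop(\sA)\subseteq\Cop(\sV).\]
So $\langle\sA^\perp,\sB^\perp\rangle=\langle\Cop(\sU),\Cop(\sV)\rangle$, and the first assignment sends $\langle\sA,\sB\rangle$ to $\langle\sU,\sV\rangle$.
\end{proof}

\begin{remark}
The map $\sA\mapsto\sV$ is an isomorphism from the poset of left admissible subcategories of $\Dp(\cY)$ to that of right admissible subcategories of $\Db(\cY)$. Decompositions with $n$ components correspond to chains in these posets, so the bijection extends to them. In particular, one of the two categories is semiorthogonally indecomposable if and only if the other is.
\end{remark}

\subsection*{Applications}

\begin{corollary}\label{cor:iff}
Let $\langle\sA,\sB\rangle$ be a semiorthogonal decomposition on $\Dp(\cY)$. Then $\langle\Cop(\sA)\cap\Db(\cY),\Cop(\sB)\cap\Db(\cY)\rangle$ is a semiorthogonal decomposition on $\Db(\cY)$ if and only if $\sB$ is admissible.
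\end{corollary}
\begin{proof}
If $\sB$ is admissible, apply Theorem \ref{thm:bijection} to $\langle\sB,{}^\perp\sB\cap\Dp(\cY)\rangle$ and use $\sB^\perp=\Cop(\sA)$. This recovers the result of \cite{MR}. Conversely, suppose that $\Cop(\sB)\cap\Db(\cY)$ is right admissible. Its intersection with $\Dp(\cY)$ is $\sB$, which is then left admissible by Theorem \ref{thm:bijection}.
\end{proof}

\begin{corollary}\label{cor:amplitude}
Let $\langle\sU,\sV\rangle$ be a semiorthogonal decomposition on $\Db(\cY)$.
\begin{enumerate}
\item The projections of the decomposition $\langle\Cop(\sU),\Cop(\sV)\rangle$ on $\D(\cY)$ have finite cohomological amplitude. This decomposition restricts to $\D^+_{\coh}(\cY)$, $\D^-_{\coh}(\cY)$ and $\D_{\coh}(\cY)$.
\item In case (I), if $\sV$ is admissible, then it also restricts to $\Db(\operatorname{Inj}\cA)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By the proof of Theorem \ref{thm:bijection}, the projection $R$ onto $\Cop(\sV)$ has a left adjoint $L$ which preserves compact objects. As $\RHom(G,RM)=\RHom(LG,M)$ and $LG$ lies in the thick subcategory generated by $G$, Proposition \ref{prop:standard} shows that $R$ has finite amplitude. So does the other projection. Each cohomology sheaf of $RM$ is therefore unchanged on replacing $M$ by a suitable bounded truncation. Since $R$ preserves $\Db(\cY)$, this proves (1).

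For (2), let $\ell$ be the left adjoint of $\sV\to\Db(\cY)$. It is a projection of another semiorthogonal decomposition on $\Db(\cY)$, so it has finite amplitude by (1). Let $I\in\Db(\operatorname{Inj}\cA)$. Then $\Hom(M,\Sigma^nRI)=\Hom(\ell M,\Sigma^nI)$ vanishes for $n\gg0$, uniformly in the coherent $\cA$-module $M$. By Baer's criterion, $RI$ has finite injective dimension.
\end{proof}

\begin{corollary}\label{cor:regular}
Suppose that $\Dp(\cY)=\Db(\cY)$, as is the case when $\cY$ is a regular scheme or stack. Then a subcategory of $\Db(\cY)$ is left admissible if and only if it is right admissible.
\end{corollary}
\begin{proof}
In Theorem \ref{thm:bijection} we now have $\sA=\sV$.
\end{proof}

We end with two examples. The first shows that the condition in Corollary \ref{cor:iff} is not automatic in general.

\begin{example}
Let $k$ be a field and let $\cA=\left(\begin{smallmatrix}k[\epsilon]&k\\0&k\end{smallmatrix}\right)$, where $\epsilon^2=0$, with diagonal idempotents $e_1,e_2$. The thick subcategories $\sA$ and $\sB$ generated by $e_2\cA$ and $e_1\cA$ form a semiorthogonal decomposition on $\Dp(\cA)$. If $\sB$ were left admissible, then $\RHom(e_2\cA,e_1\cA)=k$ would be perfect over $\operatorname{End}(e_1\cA)=k[\epsilon]$. It is not.
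\end{example}

The second shows that Theorem \ref{thm:bijection} does not extend to the abstract setting of \cite{MR}, in which $\T$ is only assumed to have a compact generator $G$ with $\Hom(G,\Sigma^iG)=0$ for $i\gg0$.

\begin{example}\label{ex:ring}
Small's ring $\Lambda=\left(\begin{smallmatrix}\ZZ&\mathbb Q\\0&\mathbb Q\end{smallmatrix}\right)$ is right noetherian and right hereditary, so $\Dp(\Lambda)=\D^b(\operatorname{mod}\Lambda)$. There is an exact sequence $0\to e_2\Lambda\to e_1\Lambda\to S\to0$ with $Se_2=0$. So the thick subcategories $\sA$ and $\sB$ generated by $S$ and $e_2\Lambda$ form a semiorthogonal decomposition. The conclusion of Theorem \ref{thm:bijection} would make $\sA$ right admissible. As $\RHom(S,S)=\ZZ$, the groups $\Hom(S,M)$ would then be finitely generated for all perfect $M$. But $\Hom(S,\Sigma e_2\Lambda)=\mathbb Q$.
\end{example}

\appendix
\section{Kernels with proper support}\label{app}

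In this appendix we prove Proposition \ref{prop:criterion}. We first treat a proper source, by a reduction to projective space of the kind used in \cite{LN,BNP}.

\begin{lemma}\label{lem:proper}
Let $Y$ be a proper algebraic space over $\ZZ$, let $S$ be a noetherian ring, and let $K\in\D(Y\times\Spec S)$. For $N\in\D(Y)$ put $\Phi(N)=\RG(K\otimes p_1^*N)\in\D(S)$. If $\Phi$ sends $\Dp(Y)$ to $\Db(S)$, then $K$ has bounded and coherent cohomology.
\end{lemma}
\begin{proof}
We have $\Phi(N)=\RG(Y,N\otimes p_{1*}K)$. By (X2), $p_{1*}K$ is bounded, and so is $K$ because $p_1$ is affine. It follows that $\Phi(\D(Y)^{\le0})\subseteq\D(S)^{\le c}$ for some $c$. By (X3), $\Phi$ then sends $\Db(Y)$ to $\D^-_{\coh}(S)$.

Let $\mathsf S\subseteq\Db(Y)$ be the triangulated subcategory of those $N$ for which $K\otimes p_1^*N$ has coherent cohomology. We must show that $\cO_Y\in\mathsf S$.

Let $g\colon Y'\to Y$ be a morphism from a closed subscheme $Y'\subseteq\mathbb P^n_\ZZ$, and let $F$ be a coherent sheaf on $Y'$. Put $K'=(g\times1)^*K\otimes p_1^*F$, and let $K''$ be its direct image on $\mathbb P^n_S$. By base change and the projection formula,
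\[\RG(\mathbb P^n_S,K''(j))=\Phi\big(g_*(F(j))\big)\in\D^-_{\coh}(S)\quad\text{for all }j.\]
By Beilinson's resolution of the diagonal, $K''$ is an iterated extension of the objects $\RG(\mathbb P^n_S,K''(-j))\otimes_S\Sigma^j\Omega^j(j)$ for $0\le j\le n$. So $K''$ and $K'$ have coherent cohomology. As $g$ is proper, so does $(g\times1)_*K'=K\otimes p_1^*g_*F$. Thus $g_*F\in\mathsf S$.

We now show, by noetherian induction on the support, that every coherent sheaf $N$ lies in $\mathsf S$. After filtering $N$, we may assume that it is a sheaf on an integral closed subspace $W\subseteq Y$. By Chow's lemma \cite[IV.3.1]{Knu} there is a morphism $g\colon Y'\to W$ which is an isomorphism over a dense open subspace, with $Y'$ projective over $\ZZ$. Let $F=\mathcal H^0(g^*N)$. The cone of $N\to g_*F$ is supported on a proper closed subset of $W$, so it lies in $\mathsf S$. Hence so does $N$.
\end{proof}

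\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $f\colon X\to\overline X$ be as in Lemma \ref{lem:bar}, and let $\overline K=(f\times1)_*K$. For a perfect complex $E$ on $\overline X$ we have
\[p_{2*}(\overline K\otimes p_1^*E)=p_{2*}(K\otimes p_1^*f^*E)\in\Db(X).\]
Applying Lemma \ref{lem:proper} over an affine \'etale cover of the second factor, we find that $\overline K$ has bounded and coherent cohomology.

Since $f\times1$ is affine, $K$ is bounded, and the sheaf $F=\bigoplus_n\mathcal H^n(K)$ has coherent direct image $\overline F$ on $\overline X\times X$. Let $\mathcal B$ be the image of the map of sheaves of algebras $(f\times1)_*\cO_{X\times X}\to\mathcal End(\overline F)$. It is a coherent algebra on the noetherian space $\overline X\times X$. Its relative spectrum is a closed subspace of $X\times X$ which is finite over $\overline X\times X$, and hence proper over $X$ via $p_2$. As $F$ is a coherent sheaf on this subspace, $K$ is $p_2$-proper.
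\end{proof}

\end{document}
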